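# A short proof of the Durrett–Mayberry theorem on traveling waves of selective sweeps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durrett and Mayberry proved that, in a growing Moran population accumulating beneficial mutations, the logarithmic type sizes converge to a piecewise linear limit for generic parameters. We give a short self-contained proof. The types compete through a single increasing process. Two supermartingales bound each type in terms of this process, and the known total population size then determines it. No branching-process approximation or analysis of a sweep is needed. The proof also removes the genericity assumption and describes the limit by a minimum of straight lines.

## 1. The theorem

Fix $\gamma>0$, $\rho\ge0$ and $\alpha>0$. An individual of type $j\ge0$ has fitness $w_j=(1+\gamma)^j$. Let $X_j$ be the number of such individuals, and put $N=\sum X_j$ and $W=\sum w_jX_j$.

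Each individual mutates from type $j$ to type $j+1$ at rate $\mu$, and dies and is replaced at rate $1$. Additional individuals are born at total rate $\rho N$. Every newborn has type $j$ with probability $w_jX_j/W$.

Let $L=\log(1/\mu)$. Initially all individuals have type $0$. The initial size may be random, and $L^{-1}\log N(0)\to\alpha$ in probability as $\mu\to0$.

**From now on time is measured in units of $L$**, so all rates are multiplied by $L$. Let $T_j$ be the first time that type $j$ is present, and set
$$Y_j=L^{-1}\log^+X_j,\qquad h(t)=\alpha+\rho t,\qquad \lambda_i=(1+\rho)(1+\gamma)^i-1 .$$

The limit is defined recursively, starting from $s_0=0$ and $y_j(0)=(\alpha-j)^+$. At time $s_n$:

- let $m$ be the largest $j$ with $y_j(s_n)=h(s_n)$;
- let $\kappa$ be the largest $j$ with $y_j(s_n)>0$;
- let $k=\kappa+1$ if $y_\kappa(s_n)=1$, and $k=\kappa$ otherwise.

Then put
$$y_j(t)=\begin{cases}\big(y_j(s_n)+\lambda_{j-m}(t-s_n)\big)^+,& j\le k,\\ 0,&j>k,\end{cases}\tag{1}$$
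until the first time $s_{n+1}$ at which $y_k$ reaches $1$ or some $y_j$ with $m<j<k$ reaches $h$. Let $t^*=\sup_n s_n$ and $t_j=\inf\{t:y_j(t)\ge1\}$.

**Theorem.** *If $(\alpha,\rho)=(1,0)$, assume that $L\mu N\to\infty$ in probability. Otherwise no further assumption is made. Then the following limits hold in probability as $\mu\to0$, for every $j\ge0$:*

1. *$L^{-1}\log N\to h$, uniformly on compact subsets of $[0,\infty)$;*
2. *$Y_j\to y_j$, uniformly on compact subsets of $(0,t^*)$;*
3. *$T_{j+1}\to t_j$.*

### Previous results

Durrett and Mayberry [1, Theorem 2] proved this for generic parameters, meaning that the hitting times competing to define $s_{n+1}$ never tie. Their Theorem 1 is the case $\rho=0$, $\alpha>1$. Their standing assumption for a fixed population, $\mu N\to\infty$, implies our condition at $(1,0)$.

Their time unit is $L/\gamma$, so their $y_j(t)$ is our $y_j(t/\gamma)$. We have also corrected a few slips in the printed statement:

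- In their units, the level $\alpha+\rho s_n$ should be $\alpha+\rho s_n/\gamma$.
- The definition of $t_j$ needs "$\ge1$" rather than "$=1$" when $y_j(0)>1$.
- The case $k=m=0$, which occurs for $\alpha<1$, has to be allowed.
- We include the first interval $[s_0,s_1]$ in the sum defining $t^*$, which only enlarges $t^*$.

The proof in [1, Sections 3–5] consists of four propositions and sixteen lemmas. It treats four situations separately: the initial phase, the intervals between events, the birth of a type, and a change of dominant type. It uses couplings with branching processes with immigration and a differential-equation approximation of the sweep.

I know of no other proof for this model. Related limits for other models are proved in [2–5], again by splitting time into phases and comparing with branching processes. The theorems of [2, 3] allow much richer interactions, but they too stop at non-generic ties.

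### What is new

The new proof treats all four situations at once. Type $j$ grows at rate about $w_jA'-1$, where $A$ is a random clock common to all types. We bound $X_j$ in terms of $A$ *before knowing $A$*. If the clock were too slow, the types could not add up to $N$. If it were too fast, one of them would exceed $N$. This determines $A$, and hence every $Y_j$.

The only outside tools are compensation of jump rates, the mean and variance of a Yule process, and martingale maximal inequalities. Ties play no role, so genericity is not needed. We also show that the extra condition at $(1,0)$ is necessary.

Several ingredients have precedents. Schweinsberg [6] uses an integrating factor containing the random mean fitness, in a different parameter regime. Determining a competition term from a constraint on a maximum is the principle behind constrained Hamilton–Jacobi equations [7, 8]. Envelopes of straight lines describe successive leaders in deterministic selection models [9]; see also [10]. No result from [1–10] is used below.

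*Until Section 6 we assume that $\alpha>1$ or $\rho>0$, so that $h(t)>1$ for large $t$.*

## 2. The limiting clock

Starting from $z_0=\alpha$, define successively for $k=0,1,\dots$
$$\ell_k(t)=\frac{h(t)+t-z_k}{w_k},\qquad a_k=\min_{j\le k}\ell_j,\qquad u_j^k(t)=z_j+w_ja_k(t)-t,$$
$$\tau_k=\inf\{t\ge0:u_k^k(t)\ge1\},\qquad z_{k+1}=z_k-1-\gamma w_k\,a_k(\tau_k).$$
We use the formula for $u_j^k$ for all $j$. The function $a_k$ will be the limit of the clock when only types $0,\dots,k$ exist. It is strictly increasing, concave and piecewise linear, so every $u_j^k$ is concave.

Since $u_j^k=h-w_j(\ell_j-a_k)$, we have $\max_{j\le k}u_j^k=h$. For given $k$, call a type $j\le k$ *dominant* at time $t$ if $u_j^k(t)=h(t)$, or equivalently if $a_k(t)=\ell_j(t)$.

The definition of $z_{j+1}$ says that
$$u_{j+1}^k=u_j^k-1+\gamma w_j\big(a_k-a_j(\tau_j)\big).\tag{2}$$

**Lemma 1.** *The times $\tau_j$ are finite and nondecreasing. For $j<k$ there is $\delta>0$ such that:*

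*(i) on $[0,\tau_j+\delta]$ only types $\le j$ are dominant, so $a_k=a_j$ there;*

*(ii) $u_{j+1}^k<0$ on $[0,\tau_j)$, and $u_{j+1}^k>u_j^k-1>0$ on $(\tau_j,\tau_j+\delta]$.*

*Proof.* The line $\ell_j$ is the flattest of $\ell_0,\dots,\ell_j$, so $u_j^j=h>1$ for large $t$. Hence $\tau_j<\infty$, and concavity gives $u_j^j>1$ on $(\tau_j,\infty)$.

On $[0,\tau_j]$, (2) gives $u_{j+1}^j\le u_j^j-1<h$, that is, $\ell_{j+1}>a_j$. By continuity this persists slightly beyond $\tau_j$. In particular $u_{j+1}^{j+1}=u_{j+1}^j<0$ on $[0,\tau_j)$, so $\tau_{j+1}\ge\tau_j$. Applying this to $j,j+1,\dots,k-1$ gives (i). Then (ii) follows from (2). ∎

In particular $a_k(0)=a_0(0)=0$ and $u_0^k(0)=\alpha$. Put $\tau_{-1}=0$. By (ii) and concavity, for $j\le k$ the set
$$D_j^k=\{t>0:u_j^k(t)>0\}$$
is an open interval with left endpoint $\tau_{j-1}$.

## 3. Two supermartingales

*Model $k$* is the process in which type $k$ does not mutate, so that only types $0,\dots,k$ occur. The original process is model $\infty$. This section applies to all of them.

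We write "whp" for "with probability tending to $1$ as $\mu\to0$". We write $\xi\lesssim\eta$ on a set $K$ if, for every $\varepsilon>0$, whp $\xi\le\eta+\varepsilon$ throughout $K$. We write $\xi\approx\eta$ if $\xi\lesssim\eta$ and $\eta\lesssim\xi$. Limits of random quantities are in probability.

The total size $N$ is a Yule process, so there is no explosion. Given $N(0)$, the process $e^{-\rho Lt}N(t)/N(0)$ is a martingale with mean $1$ and variance at most $1/N(0)$. Doob's inequality gives
$$L^{-1}\log N\approx h\quad\text{on }[0,\infty),\tag{3}$$
which proves part 1 of the theorem.

Define the clock $A$ and the processes $U_j,V_j$ by
$$A(t)=(1+\rho)\int_0^t\frac{N(r)}{W(r)}\,dr,\qquad U_j(t)=z_j+w_jA(t)-t,\qquad V_j=L^{-1}\log X_j,$$
where $\log0=-\infty$. Since $W\ge N$, **the clock is increasing and $(1+\rho)$-Lipschitz**. As in (2),
$$U_{j+1}=U_j-1+\gamma w_j\big(A-a_j(\tau_j)\big).\tag{4}$$

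Put $X_{-1}=0$. The process $X_j$ jumps by $+1$ at rate $L(bX_j+\mu X_{j-1})$ and by $-1$ at rate $LdX_j$, where
$$b=\frac{w_j\big((1+\rho)N-X_j\big)}{W},\qquad d=1-\frac{w_jX_j}{W}+\mu .$$
The last $\mu$ is omitted if type $j$ does not mutate. In either case, with primes denoting right derivatives,
$$U_j'-\mu\le b-d\le U_j',\qquad b+d\le C:=(1+\rho)w_j+2.\tag{5}$$

**Lemma 2.** *Fix a type $j$, times $0\le s\le s'\le T$, and $0<\varepsilon<1$. Let $\phi$ be an adapted, continuous, piecewise linear process on $[s,T]$, and put*
$$Z=X_je^{-L\phi},\qquad J(t)=L\mu\int_s^tX_{j-1}e^{-L\phi}\,dr=L\int_s^te^{L(V_{j-1}-1-\phi)}\,dr .$$

*(a) Suppose that whp $\phi'\ge U_j'$ on $[s,T]$, $Z(s)\le1$ and $J(T)\le1$. Then $V_j\lesssim\phi$ on $[s,T]$.*

*(b) Suppose that whp $\phi'\le U_j'-\varepsilon$ and $e^{L\phi}\ge2C/\varepsilon$ on $[s,T]$, and that $Z(s)+J(s')\to\infty$. Then whp $V_j\ge\phi$ on $[s',T]$.*

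*Proof.* Stop all processes when the assumed inequalities for $\phi$ first fail. Whp this changes nothing on $[s,T]$.

In case (a), let $M=(1+Z)e^{-J}$. By (5), the drift of $Z$ is $L(b-d-\phi')Z+J'\le J'$. So the drift of $M$ is at most $-ZJ'e^{-J}\le0$.

In case (b), let $M=e^{J/2-Z}$ and $v=e^{-L\phi}\le\varepsilon/(2C)$. Since $v\le 1$, we have $e^{\pm v}-1\le\pm v+v^2$ and $e^{-v}-1\le-v/2$. The drift of $M$, divided by $LM$, is therefore
$$\begin{aligned}
&\phi'Z+bX_j(e^{-v}-1)+dX_j(e^{v}-1)+\mu X_{j-1}\big(v/2+e^{-v}-1\big)\\
&\qquad\le Z\big(\phi'-(b-d)+Cv\big)\le Z(\mu-\varepsilon/2).
\end{aligned}$$
This is nonpositive for small $\mu$.

In both cases $M/M(s)$ is a positive local supermartingale starting at $1$. Its supremum $R$ therefore satisfies $P(R\ge x)\le1/x$. In case (a), whp $Z\le2eR$ on $[s,T]$. In case (b), whp
$$Z\ge Z(s)+J(s')/2-\log R\ge1\quad\text{on }[s',T].$$
Both claims follow, because $V_j-\phi=L^{-1}\log Z$. ∎

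## 4. Finitely many types

**Proposition 3.** *In model $k<\infty$, for all $j\le k$:*

- *$A\approx a_k$ and $V_j\lesssim u_j^k$ on compact subsets of $[0,\infty)$;*
- *$Y_j\approx(u_j^k)^+$ on compact subsets of $(0,\infty)$.*

We first record what the proposition for model $i$ says about model $k$, where $i<k\le\infty$. Run the two models together until the first mutation out of type $i$, which occurs at rate $L\mu X_i$. If $0\le s<\tau_i$, then $\max_{[0,s]}u_i^i<1$. So in model $i$,
$$L\mu\int_0^sX_i\,dr=L\int_0^se^{L(V_i-1)}\,dr\to0 .$$
Hence
$$\text{models $i$ and $k$ agree on $[0,s]$ whp, for every $s<\tau_i$.}\tag{6}$$
Since $A$ is Lipschitz, it follows that in model $k$
$$T_{i+1}\gtrsim\tau_i,\qquad A(\tau_i)\approx a_i(\tau_i).\tag{7}$$
Both statements are trivial if $\tau_i=0$.

*Proof of Proposition 3.* We use induction on $k$, so (7) is available for every $i<k$. For $k=0$ it is not needed. Work in model $k$, and write $a,u_j,D_j$ for $a_k,u_j^k,D_j^k$.

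**Step 1: upper bounds.** We show by induction on $j$ that $V_j\lesssim U_j$ on every $[0,T]$. We apply Lemma 2(a) with $\phi=U_j+\varepsilon$, for arbitrary $\varepsilon>0$.

For $j=0$ take $s=0$. Then $J=0$ and $Z(0)\to0$.

For $j\ge1$ we may assume $T>\tau_{j-1}$. Take $s=(\tau_{j-1}-\eta)^+$ with $\eta>0$. By (7), whp $X_j=0$ on $[0,s]$. Also $A\gtrsim a_{j-1}(\tau_{j-1})-(1+\rho)\eta$ on $[s,T]$, because $A$ is increasing and Lipschitz. The bound for type $j-1$ and (4) now give
$$V_{j-1}-1-\phi\lesssim\gamma w_{j-1}(1+\rho)\eta-\varepsilon\quad\text{on }[s,T].$$
For small $\eta$ the right side is negative. So $J(T)\to0$, and Lemma 2(a) applies.

**Step 2: the clock is not slow.** We have $N\le(k+1)\max_jX_j$. So (3) and Step 1 give $h\lesssim\max_{j\le k}U_j$. Since $U_j-h=w_j(A-\ell_j)$, this means that on every $[0,T]$
$$A\gtrsim a,\qquad\text{and hence}\qquad U_j\gtrsim u_j\ \text{ for all }j.\tag{8}$$

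**Step 3: lower bounds, and the clock is not fast.** We show by induction on $j$ that
$$V_j\gtrsim U_j\quad\text{on compact subsets of }D_j,\tag{9}$$
$$A(t)\approx a(t)\quad\text{at each $t>0$ at which $j$ is dominant.}\tag{10}$$

First, (9) implies (10). If $j$ is dominant at $t>0$, then $t\in D_j$, and $X_j\le N$ gives
$$U_j(t)\lesssim V_j(t)\lesssim h(t)=u_j(t).$$
Thus $A(t)\lesssim a(t)$, and (8) is the reverse inequality.

To prove (9), fix $[s',T]\subset D_j$. We apply Lemma 2(b) with
$$\phi(t)=U_j(t)-\varepsilon-\varepsilon(t-s).\tag{11}$$
We first choose $s<s'$ and an arbitrarily small $\varepsilon$ such that $\varepsilon<u_j(s)$ and $Z(s)+J(s')\to\infty$.

For $j=0$ take $s=0$ and $\varepsilon<\alpha$. Then $Z(0)=N(0)e^{-L(\alpha-\varepsilon)}\to\infty$.

For $j\ge1$ take $s$ slightly larger than $\tau_{j-1}$, and put $g=u_j(s)-u_{j-1}(s)+1$. Lemma 1(ii) gives $0<g<u_j(s)$, and (2) gives $g\to0$ as $s\downarrow\tau_{j-1}$. So we can choose $s$ and an arbitrarily small $\varepsilon$ with
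$$g<\varepsilon<u_j(s).$$
Since $s\in D_{j-1}$, statement (9) for $j-1$ gives
$$V_{j-1}-1-\phi\gtrsim U_{j-1}-1-\phi$$
on a short interval starting at $s$. By Lemma 1(i), a type below $j$ is dominant at $s$, so $A(s)\approx a(s)$ by (10). The right side at time $s$ therefore converges to $\varepsilon-g>0$. It is also Lipschitz in time, uniformly in $\mu$. So the integrand of $J$ is whp exponentially large in $L$ on an interval of fixed length, and $J(s')\to\infty$.

In both cases we take $\varepsilon$ so small that $\varepsilon(1+T)<u_j(T)$. By (8),
$$\phi(t)\gtrsim u_j(t)-\varepsilon-\varepsilon(t-s)\quad\text{on }[s,T].$$
The right side is concave and positive at both endpoints. Hence $e^{L\phi}\to\infty$ uniformly on $[s,T]$. Lemma 2(b) gives $V_j\ge U_j-\varepsilon(1+T)$ on $[s',T]$ whp, which proves (9).

**Step 4: conclusion.** At every time some type is dominant. So (10) and the Lipschitz property give $A\approx a$ on compact sets, and hence $U_j\approx u_j$. Step 1 now gives $V_j\lesssim u_j$, so $Y_j\lesssim u_j^+$.

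Finally, let $K\subset(0,\infty)$ be compact and let $\varepsilon>0$. On $K\cap\{u_j\ge\varepsilon\}$ we have $Y_j\gtrsim u_j$ by (9). On the rest of $K$ we have $Y_j\ge0\ge u_j^+-\varepsilon$. Thus $Y_j\gtrsim u_j^+$ on $K$. ∎

## 5. Proof of the theorem

Let $\tau^*=\sup_k\tau_k$. By Lemma 1(i), setting $a=a_k$ and $u_j=u_j^k$ on $[0,\tau_k]$ defines $a$ and $u_j$ consistently.

Induction using (2) gives $u_j(0)=\alpha-j$ for $j\le\lfloor\alpha\rfloor$, with $\tau_j=0$ for $j<\lfloor\alpha\rfloor$ and $\tau_{\lfloor\alpha\rfloor}>0$. Together with Lemma 1(ii), this gives $u_j^+(0)=(\alpha-j)^+$ for all $j$. If $\tau_j>0$, then $u_j(\tau_j)=1$ and $u_{j+1}(\tau_j)=0$, so $\tau_{j+1}>\tau_j$. Hence $\tau_j<\tau^*$ for every $j$.

**Convergence.** A compact subset of $(0,\tau^*)$ lies in $(0,\tau_k)$ for all large $k$. So Proposition 3 and (6) give $Y_j\approx u_j^+$ on it, in the original model. By (7), $T_{j+1}\gtrsim\tau_j$. Since $u_{j+1}>0$ just after $\tau_j$, we also have $T_{j+1}\lesssim\tau_j$.

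**Identification of the limit.** It remains to check the deterministic facts $y_j=u_j^+$ and $t^*=\tau^*$, which also give $t_j=\tau_j$.

Suppose that $y_j=u_j^+$ for all $j$ up to time $s=s_n<\tau^*$. Let $k$ be the index with $\tau_{k-1}\le s<\tau_k$. On $[s,\tau_k)$ we have $u_k<1$, and $u_j<0$ for $j>k$. There are two cases.

- If $u_k(s)>0$, then $\kappa=k$ and $y_\kappa(s)<1$.
- Otherwise $k\ge1$ and $s=\tau_{k-1}$, because $(\tau_{k-1},\tau_k]\subset D_k^k$ and $u_0(0)>0$. Then $0\ge u_k(s)=u_{k-1}(s)-1\ge0$, so $\kappa=k-1$ and $y_\kappa(s)=1$.

In either case $k$ is the index used in (1).

The index $m$ in (1) is the largest dominant type at $s$. So $\ell_m$ is the flattest line attaining the minimum $a(s)$. Therefore $a=\ell_m$ on $[s,\bar s]$, where $\bar s>s$ is the earlier of $\tau_k$ and the first time at which some $u_j$ with $m<j\le k$ reaches $h$. Here $j=k$ may be omitted: $k>m$ implies $s\ge\tau_0$, and then $h\ge1$.

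On $[s,\bar s]$ the slope of $u_j$ is
$$w_j(1+\rho)/w_m-1=\lambda_{j-m}.$$
If $j\le k$ and $u_j(s)<0$, this slope is negative by concavity, because $u_j(\tau_{j-1})\ge0$. Hence the functions $u_j^+$ satisfy (1), and $\bar s=s_{n+1}$.

Each $s_{n+1}$ is a corner of $a$ or one of the times $\tau_i$. Every interval $[0,\tau_k]$ contains only finitely many such points, so $s_n\uparrow\tau^*$. This proves the theorem when $\alpha>1$ or $\rho>0$. ∎

The two side conditions listed with the recursion in [1] also follow. First, $y_{j+1}\ge y_j-1$ holds by (2) from time $\tau_j$ on, and trivially before. Second, for $m\le j<k$, concavity and $\lambda_{j-m}\ge0$ give $y_j(s_n)\ge u_j(\tau_j)\ge1$. So $y_j(s_n)>0$ for $m\le j\le\kappa$.

## 6. The remaining cases: $\rho=0$ and $\alpha\le1$

Here $N$ is constant in time, and $P(T_1>t)=E\,e^{-L\mu Nt}$.

**The case $\alpha<1$.** Now $L\mu N\to0$, so $T_1\to\infty$. The recursion gives $y_0=\alpha$, $y_j=0$ for $j\ge1$, and $s_1=t_j=\infty$. The theorem follows.

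**The case $\alpha=1$.** Now $t_0=0$, and $T_1\to0$ holds exactly when $L\mu N\to\infty$. So the extra hypothesis is necessary. Assume that it holds.

Since $h=1$, the proof of Lemma 1 gives $u_j^j=1$ on $[\tau_j,\infty)$. The lemma therefore holds with $u_{j+1}^k>u_j^k-1=0$ in (ii). The lost strict inequality was used only in proving (9) for $j\ge1$. We replace that argument as follows.

Fix $[s',T]\subset D_j$. Decrease $s'$ so that $j-1$ is the only dominant type on $(\tau_{j-1},s']$. This is possible because higher types are excluded by Lemma 1(i), and lower types have steeper lines. By (10) for $j-1$ and the Lipschitz property, $A\approx a$ on compact subsets of this interval. Step 1 then gives, uniformly on such subsets,
$$X_{j-1}/N\to1,\qquad U_j'=w_jN/W-1\to\gamma .$$

Take any $0<\varepsilon<\min(1,\gamma)$ with $\varepsilon(1+T)<\min_{[s',T]}u_j$. Since $u_j(\tau_{j-1})=0$, we can choose $s\in(\tau_{j-1},s')$ with $u_j(s)<\varepsilon$. With $\phi$ as in (11), put
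$$\tilde\phi=\max\big\{\phi,\ L^{-1}\log(2C/\varepsilon)\big\}.$$
By (8), whp $\tilde\phi=\phi$ on $[s',T]$. On $[s,s']$ the constant has slope $0\le U_j'-\varepsilon$ whp. So $\tilde\phi$ satisfies both inequalities required in Lemma 2(b).

Moreover $\phi(s)\to u_j(s)-\varepsilon<0$. Hence whp $\tilde\phi$ equals the constant on a fixed interval $[s,s+\eta]\subset[s,s']$. For the barrier $\tilde\phi$ we therefore have, whp,
$$J(s')\ge\frac{\eta\varepsilon}{4C}\,L\mu N\to\infty .$$
Lemma 2(b) gives (9), and the rest of the proof is unchanged. ∎
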